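\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sefe}{\textup{\textsc{SEFE}}\xspace}
\newcommand{\NP}{\textup{\textsf{NP}}\xspace}
\newcommand{\Wone}{\textup{\textsf{W[1]}}\xspace}
\newcommand{\GU}{G_\cup}
\newcommand{\mc}{\mathcal}
\newcommand{\cnw}{\mathit{nw}}
\newcommand{\cne}{\mathit{ne}}
\newcommand{\cse}{\mathit{se}}
\newcommand{\csw}{\mathit{sw}}

\title{Simultaneous Planarity Beyond Sunflowers:\\ Feedback Edges and Bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $k$ graphs on one vertex set, we ask for a planar drawing of each of them such that every vertex and every edge looks the same wherever it occurs. Almost everything known about the parameterized complexity of this problem assumes that all pairs of graphs have the same intersection. We drop this assumption. Our main algorithmic result is that the general problem is fixed-parameter tractable with respect to $k$ plus the feedback edge number of the union graph. It rests on a compression of long paths that keeps track of the order in which their edges can be crossed. We then show that two other tractability results do not survive. The general problem is \NP-complete for three graphs whose union has maximum degree three and constant bandwidth, and it is \Wone-hard with respect to the feedback edge number alone. This answers a question of Depian et al.\ for each of these parameters.
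\end{abstract}

\section{Introduction}

When a network is shown at several points in time, a reader expects whatever has not changed to stay in place. The \textsc{Simultaneous Embedding with Fixed Edges} (\sefe) problem asks whether this expectation can be reconciled with planarity. Its input consists of graphs $G_1,\dots,G_k$ on a common vertex set. The task is to draw their \emph{union graph} $\GU$ so that no two edges of the same input graph cross. The problem is \NP-complete for $k\geq 3$~\cite{Gassner06}, while the case $k=2$ has just been solved in cubic time by Fink, Pfretzschner, and Rutter~\cite{FPR26}. We refer to the survey by Rutter~\cite{Rutter20} for further background.

For three or more graphs, research has concentrated on the \emph{sunflower case}, in which every edge belongs either to one input graph or to all of them. This case is still \NP-complete~\cite{Schaefer13}, but it has a convenient combinatorial description: it suffices to find planar embeddings of the input graphs that agree on their common part~\cite{JS09}. Among other things, this leads to a polynomial-time algorithm for sunflower instances of maximum degree three, for any number of graphs~\cite{BKR18}.

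The sunflower condition is a strong one. It already fails for three snapshots of a network in which some edge is present in exactly two. The combinatorial description also fails in general. For $14$ graphs, \sefe is \NP-hard even if the embedding of each graph is prescribed~\cite{ADF13}. For unbounded $k$, it is equivalent to the \emph{weak realizability} problem, which asks for a drawing in which only specified pairs of edges cross~\cite{Gassner06}, and such drawings may need exponentially many crossings~\cite{KM91}.

In this paper, we study how the structure of the union graph affects the complexity of the general problem. In the sunflower case, this is by now well understood. Fink, Pfretzschner, and Rutter~\cite{FPR23} gave fixed-parameter algorithms for $k$ plus the vertex cover number of $\GU$ and for $k$ plus its \emph{feedback edge number}. Depian, Fink, Firbas, Ganian, Pfretzschner, and Rutter~\cite{DFFGPR25} removed $k$ from the second parameterization. The same authors~\cite{DFFGPR26} then extended the first one to vertex integrity and proved \NP-hardness for three graphs of constant union pathwidth, using two vertices of unbounded degree. Of these algorithms, only the one for the vertex cover number is stated to work without the sunflower condition~\cite{FPR23}, and the most recent article~\cite{DFFGPR26} closes by asking whether such results carry over to the general setting.

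\smallskip
\noindent\textbf{Contributions.}\quad
Throughout, \sefe denotes the general problem. Our first result lifts the algorithm for the feedback edge number to arbitrary intersection patterns.

\begin{theorem}\label{thm:fpt}
There is a computable function $f$ such that \sefe can be solved in time $f(\varphi,k)\cdot n$ on instances with $n$ vertices and $k$ input graphs whose union graph has feedback edge number $\varphi$. Moreover, every such yes-instance has a simultaneous drawing with at most $f(\varphi,k)$ crossings.
\end{theorem}

A graph of small feedback edge number essentially consists of few long paths, and the task is to shorten them. Label each edge with the set of input graphs that contain it. In the sunflower case, one edge of each label per path is enough~\cite{FPR23}. In general it is not. For example, a path labeled $\{1\},\{2\},\{1\}$ can pass through three nested cycles labeled $\{2,3\},\{1,3\},\{2,3\}$, but it loses this ability if any one of its edges is contracted. A path thus behaves like a word, and its subwords determine what it can cross. How long these subwords need to be depends on the number of crossings in a solution. The known bound on that number, due to Schaefer and \v{S}tefankovi\v{c}~\cite{SS04}, depends in turn on the lengths of the paths.

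We break this circularity by cutting the paths into $r$ segments, each of which can supply every sequence of $2^r$ of its own labels. Such a segment can be treated as a single edge, since the bound of Schaefer and \v{S}tefankovi\v{c} then applies with $r$ in place of the size of the graph. We show that suitable segments exist with $r$ bounded in terms of $\varphi$ and $k$.

The same word structure makes the general problem much harder than the sunflower case once the number of paths is unbounded.

\begin{theorem}\label{thm:bandwidth}
\sefe is \NP-complete for three input graphs, even if the union graph has maximum degree $3$ and bandwidth at most $35$.
\end{theorem}

Unless $\textsf{P}=\textsf{NP}$, neither occurrence of the number three can be lowered: two graphs can be handled in polynomial time~\cite{FPR26}, and graphs of maximum degree two are planar. Recall also that sunflower instances of maximum degree three are tractable regardless of their width~\cite{BKR18}. Theorem~\ref{thm:bandwidth} shows that the general problem is para\NP-hard even for the sum of $k$ and the maximum degree, treewidth, pathwidth, and cutwidth of $\GU$.

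Finally, and again in contrast to the sunflower case~\cite{DFFGPR25}, the number of graphs cannot be dropped from Theorem~\ref{thm:fpt}.

\begin{theorem}\label{thm:wone}
\sefe is \Wone-hard with respect to the feedback edge number $\varphi$ of the union graph, even if this graph has maximum degree $3$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(\varphi)\cdot N^{o(\varphi)}$ for any computable function $f$, where $N$ is the input size.
\end{theorem}

These theorems do not answer the question of~\cite{DFFGPR26} in full, as we do not treat vertex integrity. We also point out that the function in Theorem~\ref{thm:fpt} is of Ackermann type, so that theorem is a classification result rather than a practical algorithm.

\section{Preliminaries}

We use standard notions from parameterized complexity~\cite{Cygan15} and write $[k]=\{1,\dots,k\}$. A word $z$ is a \emph{subword} of a word $y$ if it can be obtained from $y$ by deleting letters, not necessarily consecutive ones. We write $g^{(t)}$ for the $t$-fold composition of a function $g$ with itself.

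\paragraph{Graphs and Drawings.}
Graphs are finite and simple. The \emph{feedback edge number} of a graph is the least number of edges whose removal leaves a forest. A graph has \emph{bandwidth} at most $b$ if its vertices can be listed so that the positions of adjacent vertices differ by at most~$b$.

A \emph{drawing} maps vertices to distinct points and edges to simple arcs between their endpoints that contain no other vertex. As usual, we assume that edges meet in finitely many points, and that each such point is either a common endpoint or a proper crossing of exactly two edges. A small perturbation achieves this without making any new pair of edges cross. Two edges may cross several times, and adjacent edges may cross. It makes no difference whether we draw in the plane or on the sphere.

\paragraph{\sefe.}
Let $\mc I=(G_1,\dots,G_k)$ be an instance with union graph $\GU$. The \emph{label} of an edge $e$ of $\GU$ is the nonempty set $\lambda(e)=\{i\in[k]\mid e\in E(G_i)\}$. The labeled union graph determines $\mc I$, and we often specify instances in this form. A \emph{simultaneous drawing} of $\mc I$ is a drawing of $\GU$ in which any two crossing edges have disjoint labels, and \sefe asks whether one exists. Note that an edge with label $[k]$ is never crossed. The problem belongs to \NP~\cite{Gassner06,SSS03}.

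\paragraph{Weak Realizability.}
An \emph{abstract topological graph} is a pair $(H,R)$, where $H$ is a graph and $R$ is a set of pairs of distinct edges of $H$. A \emph{weak realization} of $(H,R)$ is a drawing of $H$ in which every pair of crossing edges belongs to $R$. We use the following result.

\begin{proposition}[Schaefer and \v{S}tefankovi\v{c}~\cite{SS04}]\label{prop:ss}
Let $(H,R)$ be an abstract topological graph with $r$ edges. If $(H,R)$ has a weak realization, then it has one with fewer than $2^r$ crossings on each edge. In particular, weak realizability is decidable.
\end{proposition}

\paragraph{Placing a Path on an Arc.}
We repeatedly construct drawings by first routing a whole path and only then choosing the positions of its inner vertices.

\begin{lemma}\label{lm:place}
Let $P$ be a path with edges $e_1,\dots,e_\ell$ in this order, and let $\gamma$ be a simple arc with interior points $x_1,\dots,x_t$ in this order. For any indices $1\leq p_1\leq\dots\leq p_t\leq\ell$, one can draw $P$ along $\gamma$ so that each $x_j$ lies in the interior of $e_{p_j}$.
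\end{lemma}
\begin{proof}
Place the common vertex of $e_p$ and $e_{p+1}$ after all points $x_j$ with $p_j\leq p$ and before all the others. Vertices that fall between the same two points are placed in their order along $P$.
\end{proof}

\section{A Fixed-Parameter Algorithm for Feedback Edge Number and \texorpdfstring{$\boldsymbol{k}$}{k}}

In this section, we prove Theorem~\ref{thm:fpt}. Let $\mc I$ be an instance with $k$ input graphs whose union graph has feedback edge number $\varphi$. We compute an abstract topological graph of bounded size that has a weak realization if and only if $\mc I$ is a yes-instance.

We first repeatedly delete vertices of degree at most one from $\GU$, and then delete all components that are cycles. The deleted parts can be added to any drawing without creating crossings, so this does not change the answer or the number of crossings needed. If nothing remains, we accept. We may thus assume that $\GU$ has minimum degree at least two and that each of its components contains a vertex of degree at least three.

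\begin{definition}[Segmentation]
A \emph{segmentation} $\mc S$ of $\mc I$ is a partition of the edges of $\GU$ into paths, called \emph{segments}, such that
\begin{enumerate}
\item every inner vertex of a segment has degree two in $\GU$, and
\item every segment has two distinct endpoints, and no two segments have the same pair of endpoints.
\end{enumerate}
The \emph{word} of a segment $s$ is the sequence of labels along $s$, read in an arbitrary but fixed direction. Its \emph{alphabet} $A(s)$ is the set of labels occurring in this word.
\end{definition}

Splitting a segment into subpaths again yields a segmentation. Our starting point is the following standard count.

\begin{lemma}\label{lm:initial}
A segmentation with at most $9\varphi$ segments can be computed in linear time.
\end{lemma}
\begin{proof}
Suppressing all vertices of degree two yields a multigraph, possibly with loops, of minimum degree at least three. If it has $n'$ vertices and $m'$ edges, then $3n'\leq 2m'$, and so $\varphi\geq m'-n'\geq m'/3$. Each of its edges corresponds to a path or a cycle of $\GU$. We cut this path or cycle into three segments if it has at least three edges, and into single edges otherwise. As $\GU$ is simple, the result is a segmentation, and it has at most $3m'\leq 9\varphi$ segments.
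\end{proof}

We now forget the order of the labels within each segment.

\begin{definition}[Quotient]
The \emph{quotient} of a segmentation $\mc S$ is the abstract topological graph $(H,R)$ defined as follows. The graph $H$ is obtained from $\GU$ by replacing each segment with a single edge. Two distinct segments $s,s'$ form a pair in $R$ if and only if there are labels $a\in A(s)$ and $a'\in A(s')$ with $a\cap a'=\emptyset$.
\end{definition}

\begin{lemma}\label{lm:forward}
If $\mc I$ is a yes-instance, then the quotient of every segmentation of $\mc I$ has a weak realization.
\end{lemma}
\begin{proof}
In a simultaneous drawing of $\mc I$, each segment forms a curve between its two endpoints, which may cross itself. If the curves of two distinct segments cross, then the two edges involved have disjoint labels, and so the segments form a pair in $R$. Erasing loops turns each curve into a simple arc and creates no new crossings.
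\end{proof}

The converse fails in general, as a weak realization may require the labels of a segment in an order in which they do not occur. It does hold if the segments are sufficiently rich.

\begin{definition}[Rich segmentation]
Let $q\geq1$. A segment $s$ is \emph{$q$-rich} if $|A(s)|=1$, or if its word is a concatenation of $q$ words each of which contains every letter of $A(s)$. A segmentation with $r$ segments is \emph{rich} if all of its segments are $2^r$-rich.
\end{definition}

\begin{lemma}\label{lm:backward}
Let $\mc S$ be a rich segmentation of $\mc I$ with $r$ segments. If its quotient has a weak realization, then $\mc I$ has a simultaneous drawing with at most $r\cdot2^{r-1}$ crossings.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:ss}, the quotient has a weak realization with fewer than $2^r$ crossings on each edge, and hence at most $r\cdot 2^{r-1}$ in total. At each crossing, say between $s$ and $s'$, we choose disjoint labels $a\in A(s)$ and $a'\in A(s')$. We say that the crossing \emph{requests} $a$ from $s$ and $a'$ from~$s'$.

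Consider a segment $s$ with edges $e_1,\dots,e_\ell$. Let $x_1,\dots,x_t$ be the crossings along its arc, in the same direction, and let $a_1,\dots,a_t$ be the labels they request from $s$. We claim that there are indices $p_1\leq\dots\leq p_t$ with $\lambda(e_{p_j})=a_j$ for all $j\in[t]$. If $|A(s)|=1$, we take $p_j=1$ for all $j$. Otherwise, the word of $s$ consists of $2^r>t$ consecutive parts that each contain all of $A(s)$, and we let $p_j$ be a position of $a_j$ in the $j$-th part.

We draw $s$ along its arc using Lemma~\ref{lm:place} with these indices. Doing so for all segments yields a drawing of $\GU$ with the same crossing points. At each of them, the two edges carry the requested labels, which are disjoint.
\end{proof}

It remains to find a rich segmentation of bounded size. To this end, we split segments that are not rich enough. The splitting rule is the \emph{arch factorization} of H\'ebrard~\cite{Hebrard91}, a standard tool in the study of subwords. More generally, describing a long word by a short sequence of alphabets is familiar from the theory of ideals of the subword order~\cite{GHKKS19}.

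\begin{lemma}\label{lm:split}
A segment $s$ that is not $q$-rich can be split into fewer than $2q$ segments whose alphabets are all strictly smaller than $A(s)$.
\end{lemma}
\begin{proof}
Note that $|A(s)|\geq2$. Starting with the word of $s$, we repeatedly remove the shortest prefix that contains every letter of $A(s)$, for as long as there is one. This happens at most $q-1$ times, since $s$ would otherwise be $q$-rich. By minimality, each removed prefix has the form $ua$, where the letter $a$ does not occur in the nonempty word $u$. We turn $u$ and $a$ into one segment each, and both have alphabets smaller than $A(s)$. The final remainder misses a letter of $A(s)$ and becomes one further segment if it is nonempty. In total, we obtain at most $2(q-1)+1$ segments.
\end{proof}

A \emph{refinement step} takes a segmentation with $r$ segments that is not rich, picks a segment that is not $2^r$-rich, and splits it according to Lemma~\ref{lm:split}. This increases $r$, so segments that were rich enough before may cease to be so. A moving threshold of this kind also occurs in the algorithm for vertex integrity~\cite{DFFGPR26}. There, the number of objects to be examined is fixed in advance, whereas each of our steps creates many new ones. Nevertheless, the process stops after a bounded number of steps because the alphabets shrink. To make this precise, we define
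\[
g(r)=r+2^{r+1},\qquad h_1(r)=r,\qquad h_\sigma(r)=(h_{\sigma-1}\circ g)^{(r+1)}(r)\quad\text{for }\sigma\geq2 .
\]
All of these functions are computable and nondecreasing, and each maps $r$ to a value of at least~$r$.

\begin{lemma}\label{lm:bound}
Consider a finite sequence of refinement steps that starts with at most $r$ segments and only splits segments whose alphabets have size at most $\sigma$. Then it ends with at most $h_\sigma(r)$ segments.
\end{lemma}
\begin{proof}
We use induction on $\sigma$. Segments with a one-letter alphabet are never split, which settles the case $\sigma=1$.

Let $\sigma\geq2$, and call a step \emph{major} if it splits a segment whose alphabet has size exactly $\sigma$. Every segment created during the sequence has an alphabet of size less than $\sigma$. Hence each major step splits one of the initial segments, and there are at most $r$ major steps. We can therefore divide the sequence into at most $r+1$ phases, each consisting of at most one major step followed by steps that are not major.

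Suppose that a phase starts with $x$ segments. By Lemma~\ref{lm:split}, there are at most $g(x)$ segments after its major step, if any. By induction, the phase ends with at most $h_{\sigma-1}(g(x))$ segments. Applying this bound to each phase in turn yields $h_\sigma(r)$.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Starting from the segmentation of Lemma~\ref{lm:initial}, we apply refinement steps until the segmentation is rich. There are fewer than $2^k$ labels, so by Lemma~\ref{lm:bound} the number of segments never exceeds $r^*=h_{2^k}(9\varphi)$. Every step increases this number, and thus there are at most $r^*$ steps. Each of them takes one scan through the at most $n+\varphi$ edges of $\GU$.

By Lemmas~\ref{lm:forward} and~\ref{lm:backward}, $\mc I$ is a yes-instance if and only if the quotient of the final segmentation has a weak realization. This quotient has at most $r^*$ edges and no isolated vertices, so Proposition~\ref{prop:ss} lets us decide the latter in time bounded by a computable function of $r^*$. For a yes-instance, Lemma~\ref{lm:backward} also provides a simultaneous drawing with at most $r^*\cdot 2^{r^*-1}$ crossings.
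\end{proof}

\section{Hardness for Constant Bandwidth and Constant \texorpdfstring{$\boldsymbol{k}$}{k}}

In this section, we prove Theorem~\ref{thm:bandwidth}. We first describe the \emph{board construction}, which forces a family of rows to cross a family of columns. A similar use of a common boundary appears in the anchored drawings of Cabello and Mohar~\cite{CM13}. The point here is that the resulting grid exists only in the drawing, whereas the union graph merely resembles two ladders joined at their ends. We then let the rows spell out a truth assignment and use each column to check one clause.

\begin{definition}[Board construction]\label{def:board}
A \emph{row} $R_i$ is a connected labeled graph with two designated vertices $w_i$ and $e_i$ of degree one. A \emph{column} $C_j$ is a labeled path from a vertex $n_j$ to a vertex $s_j$. We call these vertices \emph{terminals}. Given pairwise disjoint rows $R_1,\dots,R_p$ and columns $C_1,\dots,C_q$, their \emph{board} is obtained by adding four \emph{corners} $\cnw,\cne,\cse,\csw$, the cycle
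\[
F=\cnw\ n_1\cdots n_q\ \cne\ e_1\cdots e_p\ \cse\ s_q\cdots s_1\ \csw\ w_p\cdots w_1\ \cnw ,
\]
and an edge between $\cnw$ and $\cse$. The added edges form the \emph{frame} and belong to all input graphs. We allow the edges of $F$ to be subdivided.
\end{definition}

\begin{lemma}\label{lm:board}
In every simultaneous drawing of a board on the sphere, the cycle $F$ is uncrossed, and one of the two closed disks bounded by $F$ contains all rows and all columns.
\end{lemma}
\begin{proof}
No edge of the frame is crossed. The frame consists of three internally disjoint paths from $\cnw$ to $\cse$: one through $\cne$, one through $\csw$, and a single edge. It thus has three faces, each bounded by two of these paths. The drawing of a row or column without its two terminals is connected and disjoint from the frame, so it lies in a single face. One of its terminals is an inner vertex of the path through $\cne$, and the other is an inner vertex of the path through $\csw$. Hence this face is the one bounded by $F$.
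\end{proof}

We reduce from \textsc{3-Sat}~\cite{GJ79}. Let $\Phi$ be a formula with variables $v_1,\dots,v_n$ and $m$ clauses, each containing three distinct variables. Before constructing the instance, we express satisfiability in terms of common subwords, a classical source of hardness~\cite{Maier78}. We encode a truth assignment by the \emph{assignment word}
\[
z=3\,z_1\,3\,z_2\,3\cdots3\,z_n\,3
\]
over the alphabet $\{1,2,3\}$, where $z_i=12$ if $v_i$ is true and $z_i=21$ otherwise. Consider a clause on the variables $v_{i_1},v_{i_2},v_{i_3}$ with $i_1<i_2<i_3$, and set $p_t=i_t+t-1$ for $t\in[3]$. Its \emph{clause word} is
\[
y=3\,y_1\,3\,y_2\,3\cdots3\,y_{n+2}\,3 ,
\]
where $y_{p_t}=12$ if $v_{i_t}$ occurs positively, $y_{p_t}=21$ if it occurs negatively, and $y_p=121$ for all other indices $p$. Every clause word has length $\ell=4n+6$.

\begin{lemma}\label{lm:words}
An assignment satisfies a clause if and only if the assignment word $z$ is a subword of the clause word $y$.
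\end{lemma}
\begin{proof}
Suppose that the literal on $v_{i_t}$ is true, that is, $z_{i_t}=y_{p_t}$. For both $t'\neq t$, delete $y_{p_{t'}}$ from $y$ together with the letter $3$ that follows it. This leaves a word $3\,y'_1\,3\cdots3\,y'_n\,3$. Exactly $t-1$ of the deleted parts precede $y_{p_t}$, so $y'_{i_t}=y_{p_t}=z_{i_t}$. Every other $y'_i$ equals $121$ and thus contains both $12$ and $21$. Hence $z$ is a subword of $y$.

Conversely, fix an occurrence of $z$ as a subword of $y$. Number the occurrences of the letter $3$ by $0,\dots,n$ in $z$ and by $0,\dots,n+2$ in $y$, so that $z_i$ and $y_i$ lie between the occurrences numbered $i-1$ and $i$ in their respective words. Exactly two occurrences in $y$ are unused. Let $t\in[3]$ be smallest such that at most $t-1$ of the occurrences $0,\dots,p_t$ are unused. This is well defined, since $t=3$ has this property.

We claim that the occurrences $p_t-1$ and $p_t$ are both used and are preceded by exactly $t-1$ unused ones. This is immediate for $t=1$. For $t>1$, minimality gives at least $t-1$ unused occurrences among $0,\dots,p_{t-1}$, and the claim follows from $p_{t-1}\leq p_t-2$. The two occurrences are therefore matched to the occurrences $i_t-1$ and $i_t$ of $z$. It follows that $z_{i_t}$ is a subword of $y_{p_t}$. Both have length two, so they are equal and the literal on $v_{i_t}$ is true.
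\end{proof}

We now construct an instance $\mc I_\Phi$ with three input graphs. For $c\in[3]$, a \emph{$c$-wall} is an edge with label $[3]\setminus\{c\}$. No two walls can cross, and a $c$-wall can be crossed precisely by the edges with label $\{c\}$. The instance $\mc I_\Phi$ is the board with the following $2n+1$ rows and $m$ columns.
\begin{itemize}
\item Each row $R_i$ with odd $i$ is a single $3$-wall $w_ie_i$.
\item The row $R_{2i}$ represents $v_i$. It consists of a triangle $a_ib_ic_i$ and two edges $w_{2i}a_i$ and $b_ie_{2i}$ with label $[3]$. The edge $a_ib_i$ is a $1$-wall, and the edges $a_ic_i$ and $c_ib_i$ are $2$-walls.
\item The column $C_j$ has $\ell$ edges. If the $t$-th letter of the $j$-th clause word is $c$, then the $t$-th edge of $C_j$, counted from $n_j$, has label $\{c\}$.
\end{itemize}
Finally, we subdivide each edge on the \emph{north side} $\cnw\,n_1\cdots n_m\,\cne$ and on the \emph{south side} $\csw\,s_1\cdots s_m\,\cse$ of $F$ into a path with $\ell$ edges.

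\begin{lemma}\label{lm:correct}
The formula $\Phi$ is satisfiable if and only if $\mc I_\Phi$ has a simultaneous drawing.
\end{lemma}
\begin{proof}
Let $z$ be the word of a satisfying assignment. We draw $F$ as a rectangle with corners $\cnw,\cne,\cse,\csw$, route the edge between $\cnw$ and $\cse$ outside of it, and reserve a vertical line segment for each column. The rows are drawn in disjoint horizontal strips. In the row of $v_i$, we place $a_i$ and $c_i$ to the left of all columns and $b_i$ to the right of all columns. We draw the edge $a_ib_i$ above the path $a_ic_ib_i$ if $v_i$ is true, and below it otherwise.

Each vertical line segment now crosses only walls, and their types spell $z$ from top to bottom. By Lemma~\ref{lm:words}, $z$ is a subword of every clause word. Using Lemma~\ref{lm:place}, we can thus draw each column along its line segment so that every $c$-wall is crossed by an edge with label $\{c\}$. There are no other crossings.

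Conversely, consider a simultaneous drawing of $\mc I_\Phi$, and let $D$ be the disk provided by Lemma~\ref{lm:board}. Any two labels that occur in the rows intersect, so the rows are drawn without crossings among themselves. Each row separates the north side from the south side in $D$, and the order of the terminals on $F$ forces the rows to appear in the order $R_1,\dots,R_{2n+1}$. In the row of $v_i$, the path $a_ic_ib_i$ lies either to the south or to the north of the path $w_{2i}a_ib_ie_{2i}$. We set $v_i$ to true in the first case and to false in the second. Let $z$ be the resulting assignment word, and let $z[t]$ denote its $t$-th letter.

The rows divide $D$ into $2n+2$ strips and $n$ triangles, which we call $D_0,\dots,D_{3n+1}$ from north to south. Every wall lies between two consecutive regions $D_{t-1}$ and $D_t$, and it is then a $z[t]$-wall. All other edges on the boundaries of these regions have label $[3]$ and are not crossed.

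Now follow a column from its north terminal. It starts in $D_0$ and ends in $D_{3n+1}$, and whenever it changes regions, the index changes by one. For $t\in[3n+1]$, let $x_t$ be the point at which it first enters $D_t$. These points appear along the column in the order $x_1,\dots,x_{3n+1}$, and at $x_t$ the column comes from $D_{t-1}$. It therefore crosses a $z[t]$-wall there, so its edge through $x_t$ has label $\{z[t]\}$. Consecutive letters of $z$ are different, and hence these edges are pairwise distinct. Thus $z$ is a subword of the clause word of the column. As this holds for every column, the assignment satisfies $\Phi$ by Lemma~\ref{lm:words}.
\end{proof}

Since \sefe is in \NP, the following lemma completes the proof of Theorem~\ref{thm:bandwidth}.

\begin{lemma}
The instance $\mc I_\Phi$ can be constructed in polynomial time. Its union graph has maximum degree $3$ and bandwidth at most $35$.
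\end{lemma}
\begin{proof}
The union graph has $O(nm)$ vertices and is easily built from $\Phi$. The terminals, the vertices $a_i$ and $b_i$, and the corners $\cnw$ and $\cse$ have degree three, and all other vertices have degree two.

To bound the bandwidth, we assign a \emph{level} to each vertex. All vertices of the row $R_i$ receive level $\min\{i,2n+2-i\}$. A vertex on the north or south side receives its distance along that side to the nearer corner. In particular, the corners have level $0$, and both terminals of $C_j$ have level $L_j=\ell\cdot\min\{j,m+1-j\}$. An inner vertex of $C_j$ at distance $d$ along $C_j$ from the nearer terminal receives level $L_j+d$, where $1\leq d\leq\ell/2$. The levels of adjacent vertices then differ by at most one.

Each level contains at most two rows, with at most five vertices each, and at most two vertices from each of the north and south sides. It also contains inner vertices of at most two columns, and at most two from each. This gives at most $18$ vertices per level. If we list the vertices by level, the positions of adjacent vertices therefore differ by at most $35$.
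\end{proof}

\section{Hardness for Feedback Edge Number Alone}

A board with few rows and columns has small feedback edge number if its rows are paths. When the number of input graphs is unbounded, such a board can still encode a hard problem. We reduce from \textsc{Grid Tiling with $\leq$}~\cite{MS14}. Its input consists of integers $t,n$ and nonempty sets $S_{i,j}\subseteq[n]\times[n]$ for $i,j\in[t]$. The task is to choose pairs $(a_{i,j},b_{i,j})\in S_{i,j}$ such that
\[
a_{i,j}\leq a_{i+1,j}\qquad\text{and}\qquad b_{i,j}\leq b_{i,j+1}
\]
whenever both sides are defined. This problem is \Wone-hard with respect to $t$, and unless the Exponential Time Hypothesis fails, it has no $f(t)\cdot n^{o(t)}$-time algorithm for any computable $f$~\cite[Section~14.4]{Cygan15}.

Given such an input, we form a board with $t$ rows and $t$ columns. The row $R_i$ is a path with edges $\rho_{i,1},\dots,\rho_{i,n}$ from $w_i$ to $e_i$, and the column $C_j$ is a path with edges $\kappa_{j,1},\dots,\kappa_{j,n}$ from $n_j$ to $s_j$. Besides the frame, one input graph contains all rows and another one contains all columns. For all $i,j\in[t]$ and every $(a,b)\in([n]\times[n])\setminus S_{i,j}$, a further input graph consists of the frame and the two edges $\kappa_{j,a}$ and $\rho_{i,b}$. Consequently, the only pairs of edges that may cross are the pairs $\kappa_{j,a},\rho_{i,b}$ with $(a,b)\in S_{i,j}$.

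\begin{lemma}\label{lm:tiling}
The \textsc{Grid Tiling with $\leq$} instance has a solution if and only if this board has a simultaneous drawing.
\end{lemma}
\begin{proof}
Given a solution, we draw $F$ as a rectangle with the remaining frame edge outside of it. We use horizontal line segments for the rows and vertical line segments for the columns. The indices $b_{i,j}$ are nondecreasing along each row, and the indices $a_{i,j}$ are nondecreasing along each column. By Lemma~\ref{lm:place}, we can place the inner vertices so that $R_i$ and $C_j$ cross in the edges $\rho_{i,b_{i,j}}$ and $\kappa_{j,a_{i,j}}$. This is a simultaneous drawing.

Conversely, consider a simultaneous drawing, and let $D$ be the disk provided by Lemma~\ref{lm:board}. The rows are pairwise disjoint simple arcs in $D$, and so are the columns. Each row separates $n_j$ from $s_j$ in $D$. We may thus define $x_{i,j}$ as the first point of $C_j$, starting from $n_j$, that lies on $R_i$. It is a crossing of two edges $\kappa_{j,a_{i,j}}$ and $\rho_{i,b_{i,j}}$ with $(a_{i,j},b_{i,j})\in S_{i,j}$.

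Since $R_i$ separates $n_j$ from $R_{i+1}$, the point $x_{i,j}$ precedes $x_{i+1,j}$ on $C_j$, and so $a_{i,j}\leq a_{i+1,j}$. For the second inequality, fix $i$ and consider the closed disk formed by the part of $D$ to the north of $R_i$. The subarcs of the columns from $n_j$ to $x_{i,j}$ are pairwise disjoint arcs in this disk with both ends on its boundary, so their endpoints do not alternate. Hence $x_{i,1},\dots,x_{i,t}$ appear in this order on $R_i$ from $w_i$ to $e_i$, and $b_{i,j}\leq b_{i,j+1}$.
\end{proof}

The board can be built in polynomial time and has maximum degree three. Its union graph arises from the cycle $F$ by adding $2t+1$ paths, so its feedback edge number is $2t+2$. Theorem~\ref{thm:wone} thus follows from Lemma~\ref{lm:tiling}.

\section{Concluding Remarks}

Our results show that the sunflower condition changes the complexity of simultaneous planarity, and they trace the difference to the order of the labels along a path. This order can be controlled when there are few paths and few input graphs, and it causes hardness as soon as either number is unbounded.

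It would be desirable to replace the function in Theorem~\ref{thm:fpt} by an elementary one. Moreover, Theorem~\ref{thm:wone} leaves open whether \sefe is solvable in polynomial time for every fixed feedback edge number. Both goals would follow from an order-preserving version of Proposition~\ref{prop:ss}: can every drawing of a graph with $r$ edges be replaced by one that keeps a subset of its crossings, in their original order along every edge, whose size is bounded by an elementary function of $r$?

\end{document}
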